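\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Texp}{Texp}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Borel summation of the small time expansion of the heat kernel.
Analytic potentials and the sextic threshold\thanks{\textbf{Keywords:} heat
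kernel, Borel summation, anharmonic oscillator, finite propagation speed,
Poisson formula; \textbf{A.M.S. subject classification:} 35K08, 40G10, 35C20,
81Q20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small time expansion of the heat kernel of $-\Delta+V$ on
$\R^\nu$ for real analytic $V$. Under mild growth conditions, its Borel
integral converges to the heat kernel. The expansion is Borel summable in
Nevanlinna's sense if $V\geq -C(1+|x|^2)$ and $\nabla V=O(|x|^5)$ in a complex
region of width $1/|x|$. The exponent is optimal: for a real polynomial
bounded from below, summability holds at all points if and only if the degree
is at most six. We also obtain a Poisson formula for every analytic potential
on the torus.
\end{abstract}

\section{Introduction}

Consider the operator $H=-\partial_x^2+V(x)$ on $\R^\nu$, where $\partial_x^2$
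is the Laplacian and the values of $V$ are square matrices. Write its heat
kernel as
\begin{equation}\label{conj}
p_t(x,y)=G_t(x-y)\,v(t,x,y),\qquad G_t(w):=(4\pi t)^{-\nu/2}e^{-w^2/4t}.
\end{equation}
As $t\to0^+$, the conjugate heat kernel $v$ has an expansion
\begin{equation}\label{exp}
v(t,x,y)\sim\one+a_1(x,y)t+a_2(x,y)t^2+\cdots,
\end{equation}
which usually diverges. We ask for which potentials Borel summation of
(\ref{exp}) gives back $v$.

Harg\'e [Ha1] proved Borel summability, in Nevanlinna's sense, for
\begin{equation}\label{harge}
V(x)=\alpha x^2-\int e^{ix\cdot\xi}d\mu(\xi),\qquad \alpha\in\R,\quad
\int e^{\varepsilon\xi^2}d|\mu|(\xi)<\infty,
\end{equation}
and deduced a Poisson formula on the torus. Such a potential is entire, and on
$\R^\nu$ it is a bounded perturbation of $\alpha x^2$. This excludes
$1/(1+x^2)$, most analytic periodic potentials and all anharmonic oscillators.
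For real scalar potentials with $V(x)\geq-C(1+x^2)$, our results read as
follows.
\begin{itemize}
\item If $V$ is real analytic and its derivatives of order at most $\nu$ are
$O(e^{Cx^2})$, the Borel integral of (\ref{exp}) converges for small $t$ and
equals $v$ (Theorem \ref{weak}).
\item The conclusions of [Ha1] in the case $\alpha=0$ hold, on an optimal
domain, once $V$ is analytic and bounded in a tube around $\R^\nu$
(Theorem \ref{tube} and Corollary \ref{poisson}).
\item The expansion is summable in Nevanlinna's sense if $V$ is analytic for
$|\im z|<\delta/(1+|\re z|)$ and $\nabla V=O(1+|z|^5)$ there
(Theorem \ref{six}).
\item The exponent $5$ cannot be increased (Theorem \ref{fail}). Among
polynomials bounded from below, exactly those of degree at most $6$ give
Nevanlinna summability at all points (Corollary \ref{poly}).
\end{itemize}

Let us describe related work. The result of [Ha1] was extended to vector
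potentials in [Ha2], and to other directions of summation and to Watson's
notion in [Ha3], again for potentials given by Fourier integrals. Albeverio
and Smii [A-S] applied it to diffusions under the assumption (\ref{harge}).
Li, Li and Tang [L-L-T] recently proved a local Gevrey estimate for the
Laplacian of an analytic manifold. It gives convergence of the Borel transform
near the origin, whereas summation requires control along a whole half-line.
Hyperbolic space is studied by explicit formulas in [Du, L-L-T]. The papers
[L-M-S, C-P-T] concern one-dimensional Cauchy problems with analytic data. For
polynomial potentials in dimension one, the growth of the $a_r$ is discussed
in [Sl]. We know of no earlier proof of summability of (\ref{exp}) for a
confining anharmonic oscillator, and of no earlier mention of the threshold
$6$.

We start from the deformation formula and its Borel transform, both taken
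from [Ha1]. We add three arguments. First, the Borel transform at $\tau$
depends only on the potential within distance $\sqrt\tau$ of the segment
$[x,y]$. This is finite propagation speed, whose use for heat kernels is
classical [C-G-T]. It lets us cut off the potential, and then continue in
$\tau$ by complex dilation (dilations also appear in [Ha3]). Second, an $L^2$
estimate replaces the termwise bounds of [Ha1], so that a large positive
potential costs only a power of its size. It involves numerical ranges lying
in a parabola, a condition familiar for wave equations [Cr]. Third, we separate
low and high frequencies in the Borel variable. The negative result rests on
the fast return of classical trajectories of high energy. Yajima [Ya] used this
mechanism to explain the roughness of Schr\"odinger kernels for superquadratic
potentials.

Section 2 fixes notation and definitions. The results are stated in Section 3
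and proved in Section 4. The Appendix explains the number $6$ informally.

\section{Preliminaries}

For $z\in\C^\nu$, let $z^2:=\sum z_j^2$ and $\jp z:=(1+|z|^2)^{1/2}$. Let $\B$
be the closed unit ball of $\R^\nu$. As in [Ha1], we use the sets
\begin{gather*}
\C^+:=\{\re t>0\},\qquad \tilde D_T:=\{\re(1/t)>1/T\},\\
\tilde S_\kappa:=\{\operatorname{dist}(\tau,[0,\infty))<\kappa\}\ \subset\
S_\kappa:=\{|\im\tau^{1/2}|^2<\kappa\}.
\end{gather*}
The Borel transform of $\sum a_rt^r$ is $\hat f(\tau):=\sum a_r\tau^r/r!$. The
Laplace transform is
$\cL\hat f(t):=t^{-1}\int_0^\infty e^{-\tau/t}\hat f(\tau)\,d\tau$.

\begin{definition}
The series $\sum a_rt^r$ is \emph{weakly Borel summable} if $\hat f$ converges
near $0$, continues analytically along $[0,\infty)$, and satisfies
$|\hat f(\tau)|\leq Ke^{|\tau|/T}$ on this half-line for some $K,T>0$. It is
\emph{Borel summable} if the continuation and the bound hold on some
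$\tilde S_\kappa$. In both cases its sum is $\cL\hat f$.
\end{definition}

The second notion is that of [Ha1]. By the Nevanlinna--Sokal theorem [So], it
implies that, for $\kappa'<\kappa$ and $T'<T$,
\begin{equation}\label{sokal}
\Big|\cL\hat f(t)-\sum_{r<n}a_rt^r\Big|\leq K'\,n!\,(|t|/\kappa')^{n}
\qquad(n\geq0,\ t\in\tilde D_{T'}),
\end{equation}
where $K'$ depends only on $K,\kappa,\kappa',T,T'$. Conversely, if an analytic
function on a disk $\tilde D_{T'}$ satisfies such estimates, the series is
Borel summable and this function is its sum.

Matrices have a fixed size and carry the operator norm. We set
\[
\m(A):=\max_{|e|=1}\tfrac12\big(|(Ae,e)|-\re(Ae,e)\big).
\]
The function $\m$ is subadditive and positively homogeneous, and
$\m(A)\leq|A|$. If $A$ is Hermitian, $\m(A)$ is the norm of its negative part.
For $|e|=1$ and $z\in\C^+$,
\begin{equation}\label{parab}
\re\big(z^{-1}(Ae,e)\big)\geq-\m(A)/\re z .
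\end{equation}
Indeed, write $(Ae,e)=(\alpha+i\eta)^2$ and $1/z=p+ip'$. Then
$\eta^2\leq\m(A)$, and the left side equals
$p(\alpha-\eta p'/p)^2-\eta^2/\re z$.

All our potentials satisfy, for some $M>0$ and all $x\in\R^\nu$,
\begin{gather}
\m(V(x))\leq M\jp x^2,\label{H1}\\
|\partial^\alpha V(x)|\leq Me^{Mx^2}\qquad(|\alpha|\leq\nu).\label{H2}
\end{gather}
Condition (\ref{H1}) holds for the sum of a Hermitian potential
$V_1\geq-C\jp x^2$ and an arbitrary $V_2=O(\jp x^2)$.

We define the heat kernel by the Feynman--Kac formula. Let
$q(s):=y+s(x-y)$. Let $\beta$ be the Brownian bridge in $\R^\nu$ whose
components have covariance $2(s\wedge s')(1-s\vee s')$. For real $x,y$, set
\begin{equation}\label{FK}
v(t,x,y):=\mathbb E\,\Texp\Big(-t\int_0^1V\big(q(s)+\sqrt t\,\beta(s)\big)ds\Big),
\end{equation}
where $\Texp$ is the time-ordered exponential. By (\ref{parab}) with $z=1$ and
(\ref{H1}), the integrand is bounded by
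\begin{equation}\label{dom}
\exp\big(tM\sup\nolimits_s\jp{q(s)+\sqrt t\,\beta(s)}^2\big).
\end{equation}
This is integrable for $0<t<T(M,\nu)$, because $\sup|\beta|$ has Gaussian
tails. If $V$ is bounded, or real and bounded from below, then (\ref{conj}) is
the integral kernel of $e^{-tH}$ (by the Dyson series in the first case, and
see [Si] for the second).

\section{Main results}

We write $\hat v(\tau,x,y)$ for the Borel transform of (\ref{exp}). The first
theorem requires no quantitative information on $V$ in the complex domain.

\begin{theorem}\label{weak}
Let $V$ be real analytic on $\R^\nu$ and satisfy (\ref{H1}) and (\ref{H2}).
Then $\hat v$ is analytic on a complex neighbourhood of
$[0,\infty)\times\R^{2\nu}$, and on $\C^{1+2\nu}$ if $V$ is entire. There is
$T>0$ such that, for every $R_0>0$ and some $K>0$,
\begin{equation}\label{realbound}
|\hat v(\tau,x,y)|\leq Ke^{\tau/T}\qquad(\tau\geq0,\ x,y\in R_0\B).
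\end{equation}
Moreover $v=\cL\hat v$ for $0<t<T$ and $x,y\in\R^\nu$. Thus (\ref{exp}) is
weakly Borel summable, with sum $v$.
\end{theorem}

This applies to every real polynomial bounded from below, and to $e^{x_1}$ or
$e^{x^2}$. The potentials in the next three theorems all satisfy the
assumptions of Theorem \ref{weak}. For $\rho>0$, let
\[
\cD_\rho:=\big\{(\tau,x,y)\in\C^{1+2\nu}:\
|\im\tau^{1/2}|+\max(|\im x|,|\im y|)<\rho\big\}.
\]

\begin{theorem}\label{tube}
Let $V$ be analytic on the tube $\{|\im z|<\rho\}$, and let $0<\rho'<\rho$.
\begin{itemize}
\item[(i)] If $|V|\leq M$ on the tube, then $\hat v$ is analytic on
$\cD_\rho$. There are $C,K>0$ such that, on $\cD_{\rho'}$,
\[
|\hat v|\leq\exp\big(C|\tau|^{1/2}\big)\quad\text{and}\quad
|\hat v|\leq K(1+|\tau|)^{(\nu+1)^2}\exp\big(2\sqrt{M|\tau|}\big).
\]
\item[(ii)] If $|V(z)|\leq M\jp z^2$ on the tube, then $\hat v$ is analytic on
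$\cD_\rho$, and $|\hat v|\leq Ke^{C|\tau|}$ on $\cD_{\rho'}$, uniformly for
bounded $x,y$.
\end{itemize}
In both cases (\ref{exp}) is Borel summable for all $x,y$ in the tube.
\end{theorem}

\begin{remark}
If $\alpha=0$, the potential (\ref{harge}) is bounded on every tube. So (i)
contains [Ha1, Theorem 3.1], apart from the explicit value of the constant
$C$. The rate $2\sqrt M$ is attained by $V=-M$. Part (ii) gives Borel
summability for (\ref{harge}) with any $\alpha$. We do not extend the
remainder estimate on half-disks that [Ha1, Theorem 3.5] also provides.
\end{remark}

\begin{corollary}\label{poisson}
Let $V$ be Hermitian and real analytic on $(\R/\Z)^\nu$, and let $\lambda_n$
be the eigenvalues of $H$ on this torus. Choose $\rho$ such that $V$ is
analytic and bounded for $|\im z|<\rho$. For $l\in\Z^\nu$, the function
\[
\hat w_l(\tau):=\int_{[0,1]^\nu}\Tr\hat v(\tau,x,x+l)\,dx
\]
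is analytic on $S_{\rho^2}$. For $\kappa<\rho^2$, it satisfies
$|\hat w_l|\leq K\exp(C|\tau|^{1/2})$ on $S_\kappa$, uniformly in $l$. For all
$t\in\C^+$,
\[
\sum_ne^{-\lambda_nt}=(4\pi t)^{-\nu/2}\sum_{l\in\Z^\nu}e^{-l^2/4t}\,\cL\hat w_l(t).
\]
\end{corollary}

The next theorem is our main result. Let
\[
\Omega_\delta:=\{z\in\C^\nu:\ |\im z|<\delta/\jp{\re z}\}.
\]

\begin{theorem}\label{six}
Let $V$ be analytic on $\Omega_\delta$ for some $\delta>0$. Assume (\ref{H1})
on $\R^\nu$, and
\begin{equation}\label{grad}
|\partial_jV(z)|\leq M\jp z^5\qquad(z\in\Omega_\delta,\ 1\leq j\leq\nu).
\end{equation}
For every $R_0>0$ there are $\kappa,T,K>0$ such that, for $x,y\in R_0\B$, the
function $\hat v(\cdot,x,y)$ is analytic on $\tilde S_\kappa$ and
\[
|\hat v(\tau,x,y)|\leq Ke^{|\tau|/T}\qquad(\tau\in\tilde S_\kappa).
\]
Hence (\ref{exp}) is Borel summable with sum $v$, and (\ref{sokal}) holds
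uniformly for $x,y\in R_0\B$.
\end{theorem}

Besides (\ref{harge}), examples include $|x|^4$, $|x|^6-x^2$, $x_1^2x_2^2$,
$|x|^4(2+\cos x_1)$ and $\cos(x^2)$. Faster growth destroys summability.

\begin{theorem}\label{fail}
Let $V$ be real-valued, real analytic and bounded from below, and assume
(\ref{H2}). Suppose that, for some real $d>6$,
\[
|\partial^\alpha V(x)|\leq M\jp x^{d-|\alpha|}\qquad(|\alpha|\leq3),
\]
and that $V_R(X):=R^{-d}V(RX)$ converges pointwise, as $R\to\infty$, to a
function $V_\infty\not\equiv0$. Then the set of $(x,y)\in\R^{2\nu}$ at which
(\ref{exp}) is Borel summable is meagre.
\end{theorem}

The potentials $(1+x^2)^{d/2}$, $d>6$, show that the exponent $5$ in
(\ref{grad}) cannot be replaced by any larger real number. Theorems
\ref{weak}, \ref{six} and \ref{fail} give at once the following dichotomy.

\begin{corollary}\label{poly}
Let $V$ be a real polynomial on $\R^\nu$, bounded from below. Then (\ref{exp})
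is weakly Borel summable, with sum $v$, for all real $x,y$. If $\deg V\leq6$,
it is Borel summable for all real $x,y$. If $\deg V>6$, it is Borel summable
only on a meagre set.
\end{corollary}

\begin{remark}
The domains of analyticity are also optimal in the class of matrix potentials.
Let $\nu=1$ and $V=fJ$, where $J\neq0$, $J^2=0$, and $f$ is even and real
analytic with $f,f'$ bounded. The exponential in (\ref{FK}) stops at first
order, and $a_{r+1}(0,0)=-\frac{r!}{(2r+1)!}f^{(2r)}(0)J$. Therefore
\[
f(\lambda)J=-\partial_\lambda\big(\lambda\,(\partial_\tau\hat v)(\lambda^2,0,0)\big).
\]
If $\hat v(\cdot,0,0)$ is analytic on $S_{\rho^2}$, then $f$ is analytic for
$|\im\lambda|<\rho$. If it is analytic on some $\tilde S_\kappa$, then $f$ is
analytic on some $\Omega_\delta$.
\end{remark}

\section{Proof of the theorems}

\subsection{The deformation formula and finite propagation speed}

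Let $\cW$ be the Banach space of matrix-valued functions
\[
W(s,w)=\int_{\R^\nu}e^{iw\cdot\xi}\,\tilde W(s,\xi)\,d\xi
\qquad(s\in[0,1],\ w\in\R^\nu)
\]
such that $s\mapsto\tilde W(s,\cdot)$ is continuous into $L^1$, with norm
$\|W\|:=\sup_s\|\tilde W(s,\cdot)\|_{L^1}$. If $W$ is smooth and vanishes for
$w\notin2\B$, the Cauchy--Schwarz inequality and Plancherel's formula give
\begin{equation}\label{sob}
\|W\|\leq C\max_{|\alpha|\leq\nu}\sup|\partial_w^\alpha W|.
\end{equation}

For $0<s_1<\dots<s_n<1$ and $\xi\in\R^{n\nu}$, let
\[
Q_s(\xi):=\sum_{j,k=1}^ns_{j\wedge k}(1-s_{j\vee k})\,\xi_j\cdot\xi_k .
\]
This is half the variance of $\sum\xi_j\cdot\beta(s_j)$, and is positive
definite. Let $d\tilde W_n$ be the measure
$\tilde W(s_n,\xi_n)\cdots\tilde W(s_1,\xi_1)\,d\xi\,ds$ on the set of these
$(s,\xi)$. Its total variation is at most $\|W\|^n/n!$. For $t\in\C^+$ and
$u\geq0$, define
\begin{align*}
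v_W(t)&:=\one+\sum_{n\geq1}(-t)^n\int e^{-tQ_s(\xi)}\,d\tilde W_n,\\
B_W(u)&:=\one+\sum_{n\geq1}(-1)^n\int K_n(Q_s(\xi),u)\,d\tilde W_n,
\end{align*}
where
\begin{equation}\label{Kn}
K_n(Q,u):=\int_0^u\frac{(u-u')^{n-1}}{(n-1)!}
\int_0^\pi\cos\big(2\sqrt{Qu'}\sin\varphi\big)\frac{d\varphi}{\pi}\,du'.
\end{equation}
These are the formulas of [Ha1, Section 4.3], for a potential that may depend
on $s$. We have $|K_n|\leq u^n/n!$. The inner integral in (\ref{Kn}) is
$J_0(2\sqrt{Qu'})$, so the Laplace transform of $K_n(Q,\cdot)$ is
$t^ne^{-tQ}$. Hence $v_W$ is analytic on $\C^+$, $B_W$ is continuous, and
\begin{equation}\label{crude}
|v_W(t)-\one|\leq e^{|t|\|W\|}-1,\qquad
|B_W(u)|\leq e^{2\sqrt{u\|W\|}},\qquad v_W=\cL B_W .
\end{equation}
The map $W\mapsto B_W(u)$ is analytic on $\cW$, being a locally uniformly
convergent sum of continuous polynomials. For $t>0$, expanding the exponential
and taking Gaussian expectations gives
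\begin{equation}\label{FKW}
v_W(t)=\mathbb E\,\Texp\Big(-t\int_0^1W\big(s,\sqrt t\,\beta(s)\big)ds\Big).
\end{equation}

\begin{lemma}\label{local}
(a) Let $\lambda\in\R\setminus\{0\}$ and
$W^\lambda(s,w):=\lambda^2W(s,\lambda w)$. Then
$B_{W^\lambda}(u)=B_W(\lambda^2u)$.

(b) If $W_1=W_2$ near $[0,1]\times\sqrt u\,\B$, then $B_{W_1}(u)=B_{W_2}(u)$.
\end{lemma}

\begin{proof}
Part (a) follows from $\lambda^{2n}K_n(\lambda^2Q,u)=K_n(Q,\lambda^2u)$.

For (b), fix $n$ and $s$. By (\ref{Kn}), it suffices to consider the integrals
\[
\int\cos\big(r\sqrt{Q_s(\xi)}\big)\,
\tilde W(s_n,\xi_n)\cdots\tilde W(s_1,\xi_1)\,d\xi,\qquad0\leq r\leq2\sqrt u .
\]
Such an integral is the value, at time $r$ and at the origin of $\R^{n\nu}$,
of the solution of the wave equation $\partial_r^2f=Q_s(\partial)f$ with
initial value $W(s_n,w_n)\cdots W(s_1,w_1)$ and zero initial velocity. By
finite propagation speed (mollify the data if necessary), it depends only on
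the data near the ellipsoid
\[
\big\{w\in\R^{n\nu}:\ w\cdot\xi\leq r\sqrt{Q_s(\xi)}\ \text{ for all }\xi\big\}.
\]
Take vectors $\xi$ whose only nonzero block is $\xi_j$. We see that
$|w_j|\leq r\sqrt{s_j(1-s_j)}\leq\sqrt u$ on this ellipsoid.
\end{proof}

We now construct the function that will turn out to be the Borel transform. A
\emph{cutoff} is a function $\chi\in C_c^\infty(\R^\nu)$ with
$0\leq\chi\leq1$. Let $V$ be analytic on an open set $\Omega\subset\C^\nu$.
Let $\cD$ be the open set of all $(\lambda^2,x,y)\in\C^{1+2\nu}$ such that
$q(s)+\lambda w\in\Omega$ for all $s\in[0,1]$ and $w\in\B$. At such a point,
choose a cutoff equal to $1$ near $\B$, with support so close to $\B$ that
\begin{equation}\label{defW}
W(s,w):=\chi(w)\,\lambda^2\,V\big(q(s)+\lambda w\big)
\end{equation}
is defined. Set
\begin{equation}\label{defv}
\hat v(\lambda^2,x,y):=B_W(1).
\end{equation}

\begin{proposition}\label{cont}
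Formula (\ref{defv}) defines an analytic function on $\cD$. If (\ref{defW}) is
defined for a cutoff equal to $1$ near $\sqrt u\,\B$, then
\begin{equation}\label{ray}
B_W(u)=\hat v(u\lambda^2,x,y).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{local}, $B_W(1)$ depends neither on $\chi$ nor on the sign of
$\lambda$, and (\ref{ray}) holds. Locally in $(\lambda,x,y)$ we may keep $\chi$
fixed. Then $W$ is an analytic $\cW$-valued function of $(\lambda,x,y)$, by
(\ref{sob}). So $B_W(1)$ is analytic in $(\lambda,x,y)$. It is even in
$\lambda$, hence analytic in $(\lambda^2,x,y)$.
\end{proof}

For real $\lambda,x,y$, definition (\ref{defv}) makes sense for any smooth $V$.
If $V\in C_c^\infty$, Lemma \ref{local} shows that
$\hat v(\tau,x,y)=B_{W'}(\tau)$, where $W'(s,w):=V(q(s)+w)$. Then (\ref{FK}),
(\ref{FKW}) and (\ref{crude}) give
\begin{equation}\label{compact}
v=\cL\hat v\qquad\text{if }V\in C_c^\infty .
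\end{equation}

\subsection{A bound by the numerical range}

In (\ref{crude}), the norm $\|W\|$ appears in the exponent. In the next
estimates it appears only through a power.

\begin{lemma}\label{energy}
Let $W\in\cW$, $N\geq\max(1,\|W\|)$ and $\re z\geq1$. Let $\gamma\geq0$ satisfy
$\re\big(z^{-1}(W(s,w)e,e)\big)\geq-\gamma$ for all $s,w$ and all unit vectors
$e$. Then
\[
|v_W(1/z)-\one|\leq CN^{\nu+1}e^\gamma/|z|,
\]
where $C$ depends only on $\nu$.
\end{lemma}

\begin{proof}
If $|z|\geq N$, this follows from (\ref{crude}). Assume $|z|\leq N$ and let
$t:=1/z$. It suffices to prove that $|v_W(t)|\leq CN^\nu e^\gamma$.

Let $U(s',s)$, $s\leq s'$, be the propagator in $L^2$ of the equation
\[
\partial_s\psi=t\big(\partial_w^2-W(s,w)\big)\psi .
\]
The operators $t\partial_w^2$ and $-tW(s,\cdot)-\gamma$ are dissipative, and
the second is bounded and norm continuous in $s$. Hence
$\|U(s',s)\|\leq e^\gamma$.

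Let $\sigma:=s'-s>0$. The kernel of $U(s',s)$ at $(w',w)$ is
\[
G_{\sigma t}(w'-w)\,v_{W'}(\sigma t),\qquad
W'(r,\cdot):=W\big(s+r\sigma,\ w+r(w'-w)+\cdot\,\big).
\]
For $t>0$ this is the Feynman--Kac formula together with (\ref{FKW}). It
extends to $t\in\C^+$ by analyticity. Since $\|W'\|\leq N$ and $|t|\leq1$, the
kernel is bounded by $e^{\sigma N}|G_{\sigma t}(w'-w)|$. Moreover, the kernel
of $U(1,0)$ at $(0,0)$ is $(4\pi t)^{-\nu/2}v_W(t)$.

Take $\sigma:=1/(3N)$ and write
$U(1,0)=U(1,1-\sigma)U(1-\sigma,\sigma)U(\sigma,0)$. We use the kernel bound
for the outer factors and the operator bound for the middle one. This gives
\[
|v_W(t)|\leq|4\pi t|^{\nu/2}e^{\gamma+1}\|G_{\sigma t}\|_{L^2}^2
=e^{\gamma+1}\Big(\frac{|z|}{2\sigma\re z}\Big)^{\nu/2}\leq CN^\nu e^\gamma .
\qedhere
\]
\end{proof}

By (\ref{crude}), Laplace inversion gives an absolutely convergent integral:
\begin{equation}\label{inv}
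\frac1{2\pi i}\int_{\re z=a}e^{zu}\big(v_W(1/z)-\one\big)\frac{dz}z=
\begin{cases}B_W(u)-\one,&u\geq0,\\ 0,&u<0,\end{cases}
\end{equation}
for every $a>0$. Let $\m(W):=\sup_{s,w}\m(W(s,w))$. By (\ref{parab}), we may
take $\gamma=\m(W)/a$ on the line $\re z=a\geq1$. The choice
$a=1+\sqrt{\m(W)}$ yields
\begin{equation}\label{key}
|B_W(1)|\leq C\,(1+\|W\|)^{\nu+1}\exp\big(2\sqrt{\m(W)}\big).
\end{equation}

\subsection{Proof of Theorems \ref{weak} and \ref{tube} and of Corollary
\ref{poisson}}

We begin with Theorem \ref{weak}. The potential extends analytically to a
neighbourhood $\Omega$ of $\R^\nu$, and $\cD$ contains
$[0,\infty)\times\R^{2\nu}$. If $V$ is entire, we take $\Omega=\C^\nu$. So
Proposition \ref{cont} gives the stated analyticity for the function
(\ref{defv}).

Fix a cutoff $\chi_0$ equal to $1$ on $\frac32\B$ and supported in $2\B$. Let
$\tau\geq0$ and $x,y\in R_0\B$. Define $W$ by (\ref{defW}) with $\chi=\chi_0$
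and $\lambda=\sqrt\tau$. By (\ref{H1}), (\ref{H2}) and (\ref{sob}),
\[
\m(W)\leq M\tau\,(1+R_0+2\sqrt\tau)^2,\qquad
\|W\|\leq C(1+\tau)^{\nu+1}e^{M(R_0+2\sqrt\tau)^2}.
\]
Now (\ref{key}) gives (\ref{realbound}), with $T$ depending only on $M$ and
$\nu$. We decrease $T$ so that (\ref{dom}) is integrable for $t<T$.

For $j\geq1$, let $V^{(j)}(x):=\chi_0(x/j)V(x)$, and let $v_j$ and $\hat v_j$
be the associated functions. These potentials satisfy (\ref{H1}), and they
satisfy (\ref{H2}) up to a factor independent of $j$. So (\ref{realbound})
holds for $\hat v_j$, uniformly in $j$. By Lemma \ref{local}(b),
$\hat v_j(\tau,x,y)=\hat v(\tau,x,y)$ when $j\geq R_0+\sqrt\tau$. Hence
$\cL\hat v_j\to\cL\hat v$ for $0<t<T$, by dominated convergence. Likewise
$v_j\to v$, by (\ref{FK}) and (\ref{dom}). Since $v_j=\cL\hat v_j$ by
(\ref{compact}), we obtain $v=\cL\hat v$.

Finally, Watson's lemma gives $a_r(x,y)=\partial_\tau^r\hat v(0,x,y)$. Thus
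(\ref{defv}) is the Borel transform of (\ref{exp}), and Theorem \ref{weak} is
proved.

\medskip
We turn to Theorem \ref{tube}. Cauchy's estimates give (\ref{H2}), and
(\ref{H1}) is clear. When $\Omega$ is the tube, $\cD$ contains $\cD_\rho$.
Choose $\varepsilon\in(0,1)$ with $(1+\varepsilon)\rho'<\rho$, and a cutoff
equal to $1$ near $\B$ and supported in $(1+\varepsilon)\B$. On
$\cD_{\rho'}$, the arguments of $V$ in (\ref{defW}) stay in the smaller tube
$|\im z|\leq(1+\varepsilon)\rho'$. In case (i), Cauchy's estimates and
(\ref{sob}) give, uniformly in $x,y$,
\[
\|W\|\leq C|\tau|(1+|\tau|)^\nu,\qquad\m(W)\leq M|\tau| .
\]
The second bound of (i) is then (\ref{key}). The first follows from it when
$|\tau|\geq1$, and from (\ref{crude}) when $|\tau|\leq1$. In case (ii), with
$x,y$ bounded, $\|W\|$ is bounded by a power of $2+|\tau|$ and
$\m(W)\leq C(1+|\tau|)^2$. We conclude again by (\ref{key}). Borel summability
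follows because $\tilde S_\kappa\subset S_\kappa$.

\medskip
For Corollary \ref{poisson}, the properties of $\hat w_l$ come from Theorem
\ref{tube}(i). The heat kernel of the torus is $\sum_lp_t(x,y+l)$. Taking its
trace and using $v=\cL\hat v$ gives the formula for $0<t<T$. Both sides are
analytic on $\C^+$, by the uniform bound on $\hat w_l$. So the formula holds
on $\C^+$.

\subsection{Proof of Theorem \ref{six}}

Applying (\ref{key}) directly at a complex $\tau$ would give only
$\exp(C|\tau|^{3/2})$. The loss comes from low frequencies in the Borel
variable. We shall estimate these on the real axis instead.

Integrating (\ref{grad}) gives $|V(z)|\leq C\jp z^6$ on $\Omega_\delta$. By
Cauchy's estimates, each derivative of $V$ is polynomially bounded on
$\Omega_{\delta/2}$. In particular Theorem \ref{weak} applies. Let
$x,y\in R_0\B$, and fix $\theta_0\in(0,1/10]$ with
$\theta_0(R_0+3)<\delta/2$. We shall prove that $(re^{i\theta},x,y)\in\cD$ and
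\begin{equation}\label{goal}
|\hat v(re^{i\theta},x,y)|\leq e^{Cr}\qquad(r\geq1,\ |\theta|\leq\theta_0/r).
\end{equation}
This is enough. Indeed, if $\kappa\leq2\theta_0/\pi$, every
$\tau\in\tilde S_\kappa$ with $|\tau|\geq1$ has this form. For small $\kappa$,
the points with $|\tau|\leq1$ are covered by Theorem \ref{weak} and
compactness. Below, all constants are independent of $r,\theta,x,y$.

\medskip
\emph{Step 1: bounds along rays.} For $|\varphi|\leq\theta_0/r$, let
\[
W_\varphi(s,w):=\chi_0(w)\,re^{i\varphi}\,V\big(q(s)+\sqrt r\,e^{i\varphi/2}w\big).
\]
For $w\in2\B$, the argument $\zeta$ of $V$ satisfies
$\jp{\re\zeta}\leq(R_0+3)\sqrt r$ and $|\im\zeta|\leq\theta_0/\sqrt r$. So it
lies in $\Omega_{\delta/2}$. Write $v_\varphi$ and $B_\varphi$ for
$v_{W_\varphi}$ and $B_{W_\varphi}$. By (\ref{ray}),
\begin{equation}\label{Bphi}
B_\varphi(u)=\hat v(ure^{i\varphi},x,y)\qquad(0\leq u\leq2).
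\end{equation}
By (\ref{sob}), $\|W_\varphi\|$ is bounded by a constant times a power of $r$.
By (\ref{grad}), $|\partial_\varphi W_\varphi|\leq Cr^4$. Together with
(\ref{H1}), this gives
\[
\m(W_0)\leq Cr^2,\qquad|W_\varphi-W_0|\leq Cr^3 .
\]
On the line $\re z=r$, Lemma \ref{energy} therefore applies with
$\gamma=Cr+Cr^3/|z|$, by (\ref{parab}). We get
\begin{equation}\label{line}
|v_\varphi(1/z)-\one|\leq|z|^{-1}\exp\big(C_1r+C_1r^3/|z|\big)\qquad(\re z=r).
\end{equation}
For $\varphi=0$ the term $C_1r^3/|z|$ is absent. By (\ref{inv}), for all
$u\geq0$,
\begin{equation}\label{rough}
|B_\varphi(u)|\leq e^{C_2r^2+ru},\qquad|B_0(u)|\leq e^{C_2r+ru}.
\end{equation}

\emph{Step 2: a low-pass filter.} Let $\Lambda:=16C_1+2C_2+4$ and
$L:=\Lambda r^2$. Consider the entire function
\[
g(\zeta):=\frac{\sin L\zeta}{\pi\zeta}\,e^{-L\zeta^2}
=\frac{e^{-L\zeta^2}}{2\pi}\int_{-L}^Le^{i\xi\zeta}d\xi .
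\]
It satisfies
\begin{equation}\label{gbound}
|g(\zeta)|\leq L\exp\big(L|\im\zeta|-L\re\zeta^2\big).
\end{equation}
Let $\tilde g(z):=\int_\R e^{-zu}g(u)\,du$. A Gaussian integration gives
\[
1-\tilde g(z)=(4\pi L)^{-1/2}\int_{|\xi|>L}e^{(z-i\xi)^2/4L}\,d\xi .
\]
On the line $\re z=r$, the integrand has modulus at most
$e^{1/4}e^{-(\im z-\xi)^2/4L}$. Hence, on this line,
\begin{equation}\label{filter}
|1-\tilde g(z)|\leq2,\qquad\text{and}\qquad
|1-\tilde g(z)|\leq3e^{-L/16}\ \text{ if }|\im z|\leq L/2 .
\end{equation}

\emph{Step 3: high frequencies.} Let $D(u)$ be the right side of (\ref{inv})
for $W=W_\theta$. By Fubini's theorem,
\[
D(1)-\int_\R g(1-u)D(u)\,du=\frac1{2\pi i}\int_{\re z=r}
e^z\big(1-\tilde g(z)\big)\big(v_\theta(1/z)-\one\big)\frac{dz}z .
\]
Where $|\im z|\leq L/2$, we have $C_1r^3/|z|\leq C_1r^2\leq L/16$. Elsewhere
$C_1r^3/|z|\leq2C_1r$. So (\ref{line}) and (\ref{filter}) bound the integrand
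by $3e^{(1+3C_1)r}|z|^{-2}$. Since also $\|g\|_{L^1(\R)}\leq2\sqrt L$, we
obtain
\begin{equation}\label{high}
\Big|B_\theta(1)-\int_0^\infty g(1-u)B_\theta(u)\,du\Big|\leq e^{Cr}.
\end{equation}

\emph{Step 4: low frequencies.} It remains to bound the integral in
(\ref{high}). By (\ref{rough}) and (\ref{gbound}), the part $u\geq2$ is at
most
\[
L\int_1^\infty e^{-Lu^2+C_2r^2+r(u+1)}du\leq L\int_1^\infty e^{-r^2u^2}du\leq L .
\]
On $[0,2]$, the integrand is $g(1-u)\,\hat v(ure^{i\theta},x,y)$, by
(\ref{Bphi}). This function of $u$ is analytic near the closed sector bounded
by the segments $[0,2]$ and $[0,2e^{-i\theta}]$. We replace the first segment
by the second, followed by the arc from $2e^{-i\theta}$ to $2$.

On the new segment, $ure^{i\theta}$ is real and nonnegative. So
$|\hat v|\leq e^{(C_2+2)r}$, by (\ref{Bphi}) and the second bound in
(\ref{rough}). Also $|\im u|\leq1/r$ there, so $|g(1-u)|\leq Le^{2\Lambda r}$.

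On the arc, $u=2e^{-i\psi}$ with $|\psi|\leq1/10$. Then
\[
\re(1-u)^2-|\im u|\geq1-8\psi^2-2|\psi|\geq\tfrac12 ,
\]
so $|g(1-u)|\leq Le^{-L/2}$. The first bound in (\ref{rough}) gives
$|\hat v|\leq e^{(C_2+2)r^2}\leq e^{L/2}$.

Altogether the integral is at most $e^{Cr}$. Since
$B_\theta(1)=\hat v(re^{i\theta},x,y)$, this proves (\ref{goal}) and Theorem
\ref{six}.

\subsection{Proof of Theorem \ref{fail}}

Here $H$ is self-adjoint and bounded from below, and $\|\cdot\|_2$ is the norm
of $L^2(\R^\nu)$. We fix $x_0,y_0\in\R^\nu$, let $q$ be the segment from $y_0$
to $x_0$, and let $R\to\infty$. Constants $c,C>0$ do not depend on $R$.

For $R\geq1$ and $|\alpha|\leq3$, we have
$|\partial^\alpha V_R(X)|\leq M\jp X^{d-|\alpha|}$. Hence $V_R\to V_\infty$ in
$C^2_{\rm loc}$. The limit is nonnegative and positively homogeneous of degree
$d$. We first find a fast classical trajectory from $y_0$ to $x_0$.

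\begin{lemma}\label{traj}
For large $R$, the equation $\ddot Z=-2\nabla V_R(Z)$ has a solution on
$[0,1]$ with $Z(0)=y_0/R$, $Z(1)=x_0/R$, $|Z|\leq C$ and
$c\leq|\dot Z(0)|\leq C$.
\end{lemma}

\begin{proof}
We use the mountain pass theorem [A-R] in the following form. Let $I$ be a
$C^1$ functional on a Hilbert space, satisfying the Palais--Smale condition.
Suppose that $I\geq c_0$ on a sphere centred at $0$, and that $I(0)<c_0$ and
$I(Y_1)<c_0$ for some $Y_1$ outside this sphere. Then $I$ has a critical value
between $c_0$ and $\max_{[0,Y_1]}I$.

Equip $H^1_0((0,1),\R^\nu)$ with the norm $\|Y\|:=\|\dot Y\|_{L^2}$, which
dominates $\sup|Y|$. Let
\[
I_\infty(Y):=\tfrac14\|Y\|^2-\int_0^1V_\infty(Y)\,ds .
\]
Since $d>2$, there is $c_0>0$ such that $I_\infty\geq2c_0$ on a small sphere.
Choose $X_*$ with $V_\infty(X_*)>0$. A large multiple $Y_1$ of
$\sin(\pi s)X_*$ satisfies $I_\infty(Y_1)<0$. Let
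$c_1:=\max_{[0,Y_1]}I_\infty$. Choose $A_0$ with
$\frac{d-2}4A_0^2>dc_1+1$, and a cutoff $\chi$ equal to $1$ on $A_0\B$. Define
\begin{gather*}
f_R(s,Y):=\chi(Y)\big(V_R(q(s)/R+Y)-V_\infty(Y)\big),\\
I_R(Y):=I_\infty(Y)-\int_0^1f_R(s,Y(s))\,ds .
\end{gather*}
The functions $f_R$ and $Y\cdot\nabla_Yf_R$ tend to $0$ uniformly. By
homogeneity,
\begin{equation}\label{PS}
d\,I_R(Y)-I_R'(Y)Y=\tfrac{d-2}4\|Y\|^2+o(1),\qquad\text{uniformly in }Y .
\end{equation}
So Palais--Smale sequences of $I_R$ are bounded. They have convergent
subsequences, because $H^1_0$ embeds compactly in $C^0$. For large $R$, we thus
get a critical point $Y$ with $c_0\leq I_R(Y)\leq c_1+o(1)$.

By (\ref{PS}), $c\leq\|Y\|<A_0$. Hence $\chi=1$ near the range of $Y$, and
$Z:=q/R+Y$ is a bounded solution of the boundary value problem. Its energy
$\frac14\dot Z^2+V_R(Z)$ is constant. Integrating it over $[0,1]$, and using
$V_R\geq-o(1)$, shows that it lies between two positive constants. Since
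$V_R(Z(0))\to0$, the bounds on $\dot Z(0)$ follow.
\end{proof}

From now on, let $b:=R^{(d-2)/2}$. The assumption $d>6$ will be used in the
form
\begin{equation}\label{dsix}
R^d/b^3=R^{(6-d)/2}\to0 .
\end{equation}

\begin{lemma}\label{packet}
For large $R$, there is $k\in\R^\nu$ with $|k|\geq cRb$ such that the unit
vector
\[
\psi(y):=(2b/\pi)^{\nu/4}\exp\big(ik\cdot(y-y_0)-b(y-y_0)^2\big)
\]
satisfies $\|H\psi\|_2\leq CR^d$, and $\|1_Oe^{-iH/b}\psi\|_2\to1$ for every
neighbourhood $O$ of $x_0$.
\end{lemma}

\begin{proof}
We use the Gaussian wave packets of Hepp [He] and Hagedorn [Hag]. Let
$h:=1/(R^2b)$ and $P:=-h^2\partial_X^2+V_R(X)$. The unitary change of variable
$x=RX$ turns $H/b$ into $P/h$. Take $Z$ from Lemma \ref{traj}, and let
$\Xi:=\dot Z/2$ and $S(s):=\int_0^s(\Xi^2-V_R(Z))$. Let $\Phi$ solve
\[
i\partial_s\Phi=\big(-\partial_w^2+\tfrac12V_R''(Z(s))w\cdot w\big)\Phi,\qquad
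\Phi(0,w)=(2/\pi)^{\nu/4}e^{-w^2}.
\]
This solution is a Gaussian determined by the linearized classical flow. The
Hessians $V_R''(Z(s))$ are uniformly bounded, so this flow is too, and
$|\Phi(s,w)|\leq Ce^{-cw^2}$ for $0\leq s\leq1$. Set
\[
\Psi(s,X):=h^{-\nu/4}e^{i(S+\Xi\cdot(X-Z))/h}\,\Phi\big(s,(X-Z)/\sqrt h\big).
\]
A direct computation shows that $(P-ih\partial_s)\Psi$ equals $\Psi$ times the
remainder in the second order Taylor expansion of $V_R$ at $Z(s)$. Its $L^2$
norm is therefore $O(h^{3/2})$. By Duhamel's formula,
\[
\|e^{-iP/h}\Psi(0)-\Psi(1)\|_2\leq Ch^{1/2}.
\]
In the variable $x$, the function $\Psi(0)$ is $\psi$ with $k=Rb\,\Xi(0)$. The
function $\Psi(1)$ is a normalized Gaussian centred at $x_0$, of width
$O(b^{-1/2})$. Finally, $\|H\psi\|_2\leq C(k^2+b+1)\leq CR^d$.
\end{proof}

We can now prove Theorem \ref{fail}. Let $E_n$ be the set of
$(x,y)\in\R^{2\nu}$ such that $\hat v(\cdot,x,y)$ continues analytically to
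$\tilde S_{1/n}$ with $|\hat v|\leq ne^{n|\tau|}$. The union of the $E_n$ is
the set of points of Borel summability. Each $E_n$ is closed, by Montel's
theorem and the continuity of the $a_r$. We assume that $(x_0,y_0)$ is an
interior point of $E_n$ and derive a contradiction.

By Theorem \ref{weak}, we can choose $\kappa\in(0,1/n)$ and
$\varepsilon\in(0,1)$ with the following properties. The function $\hat v$ is
analytic and bounded near the complex set
\[
|\tau|\leq\kappa,\qquad|x-x_0|\leq\varepsilon,\qquad|y-y_0|\leq\varepsilon,
\]
and all real pairs $(x,y)$ satisfying these inequalities lie in $E_n$. Let $O$
be the real ball of centre $x_0$ and radius $\varepsilon$. Take $k$ and $\psi$
from Lemma \ref{packet}. Let $\Gamma$ be a cube of centre $y_0$ and half-side
$\varepsilon':=\varepsilon/(2\sqrt\nu)$, with one edge parallel to $k$. Then
$\|\psi-1_\Gamma\psi\|_2\to0$. Consider
\[
F(z):=1_O\,e^{-H/z}\,1_\Gamma\psi\ \in L^2(\R^\nu).
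\]
This function is analytic for $\re z>0$. For large $|z|$ it is continuous up
to the imaginary axis, and $\|F(z)\|_2\leq2$.

\medskip
\emph{Step 1: summability makes $F$ exponentially small.} Let $T$ be given by
Theorem \ref{weak}, and let $a:=1+\max(n,1/T)$. We claim that, for large $R$,
\begin{equation}\label{small}
\|F(z)\|_2\leq e^{-cb}\qquad\text{if }z=a-ib',\quad|b'-b|\leq1 .
\end{equation}
By Theorem \ref{weak} and analytic continuation in $t$, the kernel of
$e^{-H/z}$ on $O\times\Gamma$ is $G_{1/z}(x-y)\,\cL\hat v(1/z)$. Since
$(x,y)\in E_n$, we may move the Laplace integral to the path
$[0,i\kappa]\cup(i\kappa+[0,\infty))$. This gives
\[
\cL\hat v(1/z)=v^0(z,x,y)+O(be^{-\kappa b}),\qquad
v^0:=z\int_0^{i\kappa}e^{-z\tau}\hat v(\tau,x,y)\,d\tau .
\]
For real $x,y$ we have $|G_{1/z}(x-y)|\leq Cb^{\nu/2}$. So the remainder
contributes $O(e^{-cb})$ to $F$.

The function $v^0$ is analytic in $y$ and is $O(b)$ for complex $y$ with
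$|y-y_0|\leq\varepsilon$. Use orthonormal coordinates centred at $y_0$, with
$y_1$ in the direction of $k$. In the integral
\[
\int_\Gamma G_{1/z}(x-y)\,v^0(z,x,y)\,\psi(y)\,dy,
\]
replace the interval $-\varepsilon'\leq y_1\leq\varepsilon'$ by the three other
sides of the rectangle of height $\varepsilon'/2$ above it. With
$\eta:=\im y_1$, we have
\[
|G_{1/z}(x-y)|\leq Cb^{\nu/2}e^{Cb\eta},\qquad
|\psi(y)|\leq Cb^{\nu/4}e^{-|k|\eta+b\eta^2-b(\re y_1)^2}.
\]
Since $|k|/b\to\infty$, the product of the two exponentials is at most
$e^{-b\eta-b(\re y_1)^2}$ for large $R$. This is at most $e^{-cb}$ on all three
sides, which proves (\ref{small}).

\medskip
\emph{Step 2: approaching the imaginary axis.} The function
$\log(\|F\|_2/2)$ is subharmonic on the rectangle $0<\re z<a$,
$|\im z+b|<1$. It is nonpositive on the boundary, and at most $-cb$ on the
right side. The maximum principle gives
\[
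\log\frac{\|F(z)\|_2}2\leq-cb\,\frac{\sinh(\pi\re z/2)}{\sinh(\pi a/2)}\,
\cos\frac{\pi(\im z+b)}2 .
\]
Let $z_A:=A/b-ib$, where $A>0$ is fixed. For large $R$ we obtain
$\|F(z_A)\|_2\leq2e^{-c'A}$, with $c'>0$ independent of $A$ and $R$. We choose
$A$ so that $\|F(z_A)\|_2\leq1/2$.

\medskip
\emph{Step 3: the wave packet does return.} We have
$|1/z_A-i/b|\leq A/b^3$. By Lemma \ref{packet} and (\ref{dsix}),
\[
\|e^{-H/z_A}\psi-e^{-iH/b}\psi\|_2\leq2Ab^{-3}\|H\psi\|_2\leq CR^d/b^3\to0 .
\]
Using Lemma \ref{packet} again, we get $\|F(z_A)\|_2\to1$. This contradicts
Step 2. So each $E_n$ has empty interior, and Theorem \ref{fail} is proved.

\section{Appendix}

The following computation is heuristic and is not used in the proofs. Let $V$
be positive and homogeneous of degree $d>2$. A classical trajectory that
leaves the origin and returns to it in time $1/b$ has action of order
$b^{(d+2)/(d-2)}$. For $1/t=a-ib$, with $a$ fixed and $b$ large, it should
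contribute to $v$ a term of modulus about
\[
\exp\big(-c\,a\,b^{4/(d-2)}\big).
\]
This term is invisible in the series (\ref{exp}). On the other hand, optimizing
(\ref{sokal}) over $n$ shows that, for a Borel summable series, a truncation
approximates the sum within $e^{-\kappa''b}$ for some $\kappa''>0$. The two
statements are compatible only if $4/(d-2)\geq1$, that is, $d\leq6$.

\bigskip
\noindent REFERENCES
\medskip

[A-R] A. Ambrosetti, P. H. Rabinowitz, Dual variational methods in critical
point theory and applications, J. Funct. Anal. \textbf{14} (1973), 349--381.

[A-S] S. Albeverio, B. Smii, Borel summation of the small time expansion of
some SDE's driven by Gaussian white noise, arXiv:1810.13158.

[C-G-T] J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel
estimates for functions of the Laplace operator, and the geometry of complete
Riemannian manifolds, J. Differential Geom. \textbf{17} (1982), 15--53.

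[C-P-T] O. Costin, H. Park, Y. Takei, Borel summability of the heat equation
with variable coefficients, J. Differential Equations \textbf{252} (2012),
3076--3092.

[Cr] M. Crouzeix, Operators with numerical range in a parabola, Arch. Math.
\textbf{82} (2004), 517--527.

[Du] G. V. Dunne, Borel summation and analytic continuation of the heat kernel
on hyperbolic space, arXiv:2109.03897.

[Ha1] T. Harg\'e, Borel summation of the small time expansion of the heat
kernel. The scalar potential case, arXiv:1301.7742.

[Ha2] T. Harg\'e, Borel summation of the small time expansion of the heat
kernel with a vector potential, arXiv:1302.0604.

[Ha3] T. Harg\'e, Some remarks on the complex heat kernel on $\C^\nu$ in the
scalar potential case, arXiv:1302.3512.

[Hag] G. A. Hagedorn, Semiclassical quantum mechanics I, Comm. Math. Phys.
\textbf{71} (1980), 77--93.

[He] K. Hepp, The classical limit for quantum mechanical correlation
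functions, Comm. Math. Phys. \textbf{35} (1974), 265--277.

[L-L-T] S. Li, Y. Li, X. Tang, Heat kernel and resurgence, arXiv:2606.21909.

[L-M-S] D. A. Lutz, M. Miyake, R. Sch\"afke, On the Borel summability of
divergent solutions of the heat equation, Nagoya Math. J. \textbf{154} (1999),
1--29.

[Si] B. Simon, Functional Integration and Quantum Physics, Academic Press
(1979).

[Sl] V. A. Slobodenyuk, Asymptotics of expansion of the evolution operator
kernel in powers of time interval $\Delta t$, arXiv:hep-th/9412001.

[So] A. D. Sokal, An improvement of Watson's theorem on Borel summability,
J. Math. Phys. \textbf{21} (1980), 261--263.

[Ya] K. Yajima, Smoothness and non-smoothness of the fundamental solution of
time dependent Schr\"odinger equations, Comm. Math. Phys. \textbf{181} (1996),
605--629.

\end{document}
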